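\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Disproof of the Local-Global Conjecture for Generalized Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi, Shi, Whitehead, Williams-Tracy, and Zhang show that the Local-Global Conjecture fails for octahedral, cubic, square, and triangular circle packings. We give a shorter proof, which recovers all of their counterexamples. One equation and four linear substitutions describe every packing type, and one product of Hilbert symbols supplies every obstruction. This product is defined even when tangent curvatures share a factor, so no Ford circles or paths of coprime curvatures are needed. We check directly that the missing integers pass all congruence tests. The same argument disproves the conjecture for the hexagonal packing.
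\end{abstract}

\maketitle

\section{Introduction}

It was long expected that congruences alone decide which large integers occur as curvatures in a primitive integral Apollonian packing \cite{GLMWY, FS}. Haag, Kertzer, Rickards, and Stange discovered that quadratic reciprocity also plays a part \cite{HKRS}. Shi, Shi, Whitehead, Williams-Tracy, and Zhang then found the same phenomenon in four relatives of the Apollonian packing \cite{SSWWZ}. This article gives a short proof of their theorem.

The four relatives grow from circles whose tangencies follow the octahedron \cite{GM}, the cube \cite{Stange}, or the square or triangular tiling \cite{RWYY}. Fix a primitive integral packing, that is, one whose curvatures are integers with no common factor. An integer is \emph{admissible} if, for every $q\geq 1$, it is congruent modulo $q$ to some curvature. The Local-Global Conjecture \cite[Conjecture 1.5]{FSZ} asserts that only finitely many positive admissible integers fail to be curvatures. The exceptions are known to have density zero \cite{BK, FSZ}.

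The earlier disproofs attach to a circle of curvature $a$ a Kronecker symbol $\res{b}{a}$, where $b$ is a tangent curvature coprime to $a$. So does the more recent work of Rickards and Stange on Eisenstein packings \cite{RS2}. For each of its four types, \cite{SSWWZ} classifies configurations modulo a small integer and parametrizes the neighbors of a circle by generalized Ford circles. It then applies reciprocity to a coprime tangent pair, and constructs a path of such pairs between any two circles. Admissibility of the missing integers rests on strong approximation results such as \cite[Theorem 8.1]{FSZ}.

We use only inversive coordinates, elementary congruences, and the standard properties of the Hilbert symbol to prove the following.

\begin{theorem}[\cite{SSWWZ}]\label{Main}
Each of the octahedral, cubic, square, and triangular types contains a primitive integral packing that omits infinitely many positive admissible integers. Thus the Local-Global Conjecture fails for all four types.
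\end{theorem}

Theorems \ref{Oct}, \ref{Cube}, \ref{Square}, and \ref{Tri} give the precise form. They cover every packing for which \cite{SSWWZ} disproves the conjecture, with the same missing families $n^2$, $2n^2$, and $3n^2$.

Section \ref{Background} reduces the geometry of all types to one equation and four substitutions. Section \ref{Symbol} defines a sign $\Theta$, one prime at a time, and finds the effect of each substitution on it. The main new step is Proposition \ref{Edge}. It carries $\Theta$ across a tangency whose curvatures have a common odd factor, and it replaces the four constructions of coprime paths. Section \ref{Admissible} treats admissibility. Sections \ref{OctSection}--\ref{TriSection} read off the result for each type, and Section \ref{Data} lists examples.

The hexagonal packing, where the conjecture is predicted to fail in \cite{SSWWZ}, takes one further paragraph. We do not need, and do not reprove, the full classification of congruence types or the partial obstructions in \cite{SSWWZ}.

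\subsection{Acknowledgements}
The strategy of propagating a quadratic symbol through a packing is due to \cite{HKRS}. Lemmas \ref{Sum} and \ref{Local} adapt Propositions 3.1 and 4.1 of that article. The obstruction theorems, the correcting signs $\epsilon$, and the examples in our table come from \cite{SSWWZ}, where the four cases of \eqref{Descartes} also appear, as tools for finding congruences. A Descartes theorem for flags of regular polytopes was given by Ram\'irez Alfons\'in and Rasskin \cite{RR}. Testing a Jacobi symbol on generators is the method of \cite{RS1, KZ} for semigroups in $\mathrm{SL}(2,\Z)$. The shifted quadratic form in Section \ref{Admissible} goes back to \cite{GLMWY, Sarnak}, and the use of unipotent elements to combine moduli is standard.

\section{Background and Notation}\label{Background}

Take a regular tiling of the sphere or plane by $f$-gons, with $g$ at each vertex. Draw congruent circles centered at the vertices and touching at the midpoints of the edges. The \emph{dual circle} of a face is its inscribed circle, which is orthogonal to the circles at the vertices of that face. Each circle is oriented so that its interior contains its center. A \emph{base configuration} is any M\"obius image of this picture. Its images under the group generated by reflections through the dual circles are called \emph{configurations}, and their vertex circles make up the packing \cite{KN, RWYY}. Tangent circles in a configuration have disjoint interiors, so their curvatures have a positive sum unless both are lines.

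Put $\lambda=4\cos^2(\pi/f)$ and $\mu=4\cos^2(\pi/g)$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Octahedral & Cubic & Square & Triangular & Hexagonal \\ \hline
$(f,g)$ & $(3,4)$ & $(4,3)$ & $(4,4)$ & $(3,6)$ & $(6,3)$ \\ \hline
$(\lambda,\mu)$ & $(1,2)$ & $(2,1)$ & $(2,2)$ & $(1,3)$ & $(3,1)$ \\ \hline
\end{tabular}
\end{center}

A \emph{flag} consists of a configuration, a face with dual circle $D$, and three consecutive circles $B,A,C$ on that face. We record it as $v=(a,b,c,m)$, where $a,b,c$ are the curvatures of $A,B,C$, and $m$ is $\sqrt{\lambda/\mu}$ times the curvature of $D$. There are four \emph{moves} on flags:
\begin{itemize}
\item $\sigma_0$ exchanges $A$ and $B$, keeping the face;
\item $\sigma_1$ exchanges $B$ and $C$;
\item $\sigma_2$ keeps $A$ and $B$, and passes to the other face containing them;
\item $\sigma_3$ reflects the configuration through $D$.
\end{itemize}
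The first three connect all flags of one configuration, so the four together connect all flags of the packing.

\begin{proposition}\label{Moves}
Every flag satisfies
\begin{equation}\label{Descartes}
(a+b)(a+c)=\lambda a^2+\mu m^2,
\end{equation}
and the moves are given by
\begin{align*}
\sigma_0v&=(b,\ a,\ c+(\lambda-1)(b-a),\ m), & \sigma_1v&=(a,\ c,\ b,\ m),\\
\sigma_2v&=(a,\ b,\ c+\mu(a+b-2m),\ a+b-m), & \sigma_3v&=(a,\ b,\ c,\ -m).
\end{align*}
Every real solution of \eqref{Descartes} with $a+b>0$ is a flag of some packing.
\end{proposition}

\begin{proof}
In inversive coordinates \cite{LMW}, oriented circles are unit vectors for a form of signature $(3,1)$, and M\"obius transformations are linear isometries. Orthogonal circles have inner product $0$. Circles of radius $1$ with centers at distance $d$ have inner product $1-d^2/2$. The curvature of $X$ is $\ip{X}{\omega}$ for a fixed null vector $\omega$, and the M\"obius group is transitive on the half of the null cone containing $\omega$.

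The vectors $S=A+B$ and $T=A+C$ are null, and are orthogonal to $A$ and $D$. A face is M\"obius equivalent to a regular ring of $f$ circles of radius $1$, in which the centers of $B$ and $C$ are at distance $2\sqrt\lambda$. Hence $\ip{S}{T}=\ip{B}{C}-1=-2\lambda$.

Let $D'$ and $D''$ be the dual circles across the edges $AB$ and $AC$. The null vectors $D+D'$ and $S$ are orthogonal, so $D+D'=\kappa S$, and comparing curvatures shows that $\kappa>0$. By symmetry $D+D''=\kappa T$. The previous computation, applied to the dual tiling, gives $\ip{\kappa S}{\kappa T}=-2\mu$. Thus $\kappa=\sqrt{\mu/\lambda}$, and $\sigma_2$ sends $m$ to $a+b-m$.

Expanding $\omega$ in the basis $A,D,S,T$ gives
\[
\omega=aA+\kappa mD-\frac{(a+c)S+(a+b)T}{2\lambda},
\]
and $\ip{\omega}{\omega}=0$ is \eqref{Descartes}. Conversely, for a solution with $a+b>0$ the right side lies in the same half of the null cone as $\omega$. A M\"obius transformation taking it to $\omega$ produces the required flag.

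The formulas for the moves are now clear, except for the new values of $c$ under $\sigma_0$ and $\sigma_2$. These follow from \eqref{Descartes} when $a+b\neq0$, and by continuity in general.
\end{proof}

\begin{corollary}\label{Primitive}
A packing is primitive and integral if and only if one flag, or equivalently every flag, lies in $\Z^4$ and has $\gcd(a,b,c)=1$.
\end{corollary}

\begin{proof}
The moves preserve $\Z^4$, so one such flag suffices. Conversely, if all curvatures are integers, then $m$ is rational by the formula for $\sigma_2$. As $\mu$ is squarefree, \eqref{Descartes} shows that $m\in\Z$, and that a prime dividing $a,b,c$ also divides $m$. Such a prime divides every entry of every flag.
\end{proof}

From now on, all packings are primitive and integral.

\begin{lemma}\label{Sum}
Suppose $a+b\neq0$. The odd part of $a+b$ is $1$ or $3 \bmod 8$ in a cubic packing, and is $1 \bmod 4$ in a square packing.
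\end{lemma}

\begin{proof}
Let $p$ be an odd prime dividing $a+b$ with $\res{-\lambda\mu}{p}=-1$. Then \eqref{Descartes} forces $p\mid a$, so $p\mid b$ and $p\nmid a+c$. Hence $p$ has the same exponent in $a+b$ as in $\lambda a^2+\mu m^2$, and that exponent is even. All other odd primes lie in the stated classes, and $a+b>0$.
\end{proof}

We use the following properties of the \emph{Hilbert symbol} $(x,y)_p=\pm1$ of nonzero integers \cite[Chapter III]{Serre}.
\begin{itemize}
\item It is symmetric and bimultiplicative, and depends only on $x$ and $y$ modulo squares in $\Q_p^\times$.
\item It equals $1$ if $y=z^2-xw^2$ for some $z,w\in\Q_p$.
\item If $p$ is odd, $p\nmid y$, and $p^j$ exactly divides $x$, then $(x,y)_p=\res{y}{p}^j$.
\item For odd $x$ and $y$, we have $(x,y)_2=(-1)^{(x-1)(y-1)/4}$ and $(2,y)_2=(-1)^{(y^2-1)/8}$.
\item The product formula: $\prod_p(x,y)_p=1$ unless $x$ and $y$ are both negative.
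\end{itemize}
The second property gives $(-x,x)_p=1$ and $(-xy,x(x+y))_p=1$. Therefore
\begin{equation}\label{Steinberg}
(-xy,x+y)_p=(x,y)_p \qquad\text{if } x+y\neq0.
\end{equation}
Recall also that an integer is a $p$-adic square if it is $1\bmod p$ for odd $p$, or $1 \bmod 8$ for $p=2$.

\section{The Quadratic Symbol}\label{Symbol}

In this section, if $\lambda\mu=3$ we assume that all curvatures are odd. For a flag $v=(a,b,c,m)$ with $a\neq0$, define
\[
\Theta(v)=\prod_{p\mid a}(a,\beta_p)_p,\qquad
\beta_p=\begin{cases} b & \text{if } p\nmid b,\\ \mu c & \text{if } p\mid b.\end{cases}
\]
In the second case $p\nmid c$, by Corollary \ref{Primitive}. Set $\Theta(v)=1$ if $a=0$. Note that $\Theta(v)=1$ whenever $a$ is a square. If $a$ is odd and coprime to $b$, then $\Theta(v)$ is the Jacobi symbol $\res{b}{|a|}$.

\begin{lemma}\label{Local}
Let $p$ be a prime dividing $a$.
\begin{enumerate}
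\item If $p\nmid bc$, then $\mu bc$ is a square in $\Q_p$.
\item If $p\mid b$, then $\sigma_2$ preserves $c$ modulo $p$, and modulo $8$ if $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $p$, \eqref{Descartes} gives $bc\equiv\mu m^2 \bmod p$. This proves (1). In case (2) it gives $p\mid\mu m$, so $p\mid\mu(a+b-2m)$.

If $p=2$, then $\lambda\mu$ is even, so $\mu(a+b)(a+c)\equiv(\mu m)^2\bmod 8$. In case (1) this forces $\mu=1$ and $a+b\equiv a+c \bmod 8$, so $bc\equiv1\bmod 8$. In case (2), $\mu m$ is even, so $(\mu m)^2\equiv2\mu m \bmod 8$. This residue is $0$ or $4$, and is unchanged on division by the odd number $a+c$. Hence $\mu(a+b)\equiv2\mu m\bmod 8$.
\end{proof}

We first consider the moves that fix the circle $A$.

\begin{proposition}\label{Node}
The moves $\sigma_2$ and $\sigma_3$ preserve $\Theta$. The move $\sigma_1$ changes its sign exactly when $\mu=2$ and $a\equiv3,5\bmod 8$, or $\mu=3$ and $a\equiv3,5,7\bmod 12$.
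\end{proposition}

\begin{proof}
Assume $a\neq0$. Modulo squares, each $\beta_p$ is fixed by $\sigma_3$, and is fixed by $\sigma_2$ by Lemma \ref{Local}(2). The move $\sigma_1$ multiplies it by $\mu$. This follows from the definition if $p$ divides $b$ or $c$, and from Lemma \ref{Local}(1) otherwise. By the product formula, $\sigma_1$ therefore multiplies $\Theta$ by
\[
\prod_{p\mid a}(a,\mu)_p=\prod_{p\mid2\mu,\ p\nmid a}(a,\mu)_p,
\]
which is $-1$ in exactly the stated cases.
\end{proof}

Next we pass from $A$ to $B$.

\begin{proposition}\label{Edge}
Suppose that $a$ and $b$ are not both even. Then $\sigma_0$ multiplies $\Theta$ by $(-1)^j$, where $j$ is the number of the following conditions that hold:
\[
\textup{(i)}\ \ a\equiv b\equiv3\bmod 4; \qquad\qquad \textup{(ii)}\ \ \mu=3 \text{ and } a\equiv b\equiv0\bmod 3.
\]
\end{proposition}

\begin{proof}
If $a=0$, then $\mu\leq2$ and $bc=\mu m^2$, with $b$ odd, positive, and coprime to $c$. So $b$ is a square, and both values of $\Theta$ are $1$. The case $b=0$ is symmetric. Assume then that $ab\neq0$, so that $s=a+b>0$.

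A prime dividing exactly one of $a,b$ contributes $(a,b)_p$ to $\Theta(v)\Theta(\sigma_0v)$. A prime dividing both is odd, and contributes $(ab,\mu c)_p$, because $\sigma_0$ preserves $c$ modulo $p$. For such a prime, write \eqref{Descartes} in two ways:
\[
\mu s(a+c)=(\mu m)^2+\lambda\mu a^2,\qquad \mu s(a+c-\lambda a)=(\mu m)^2-\lambda\mu ab.
\]
Since $p\mid a$ and $p\nmid c$, both left sides equal $\mu sc$ up to $p$-adic squares. Hence $(-\lambda\mu,\mu sc)_p=1$ and $(\lambda\mu ab,\mu sc)_p=1$. Multiplying gives $(-ab,\mu sc)_p=1$. By \eqref{Steinberg},
\[
(ab,\mu c)_p=(-1,\mu c)_p\,(-ab,s)_p=(-1,\mu)_p\,(a,b)_p.
\]
The factor $(-1,\mu)_p$ is $-1$ exactly when $p=\mu=3$, which is condition (ii). What remains is $\prod_{p\mid ab}(a,b)_p$. By the product formula this is $1$ if $ab$ is even and $(a,b)_2$ if $ab$ is odd, which gives condition (i).
\end{proof}

\begin{lemma}\label{Connected}
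Any two flags are joined by a sequence of moves in which $\sigma_0$ is never applied with $a$ and $b$ both even.
\end{lemma}

\begin{proof}
If $a$ and $b$ are even, the face is a triangle or a square. Its other curvatures are $c$, or $c$ and $c+b-a$, and these are odd. Applying $\sigma_1$ and $\sigma_0$ alternately leads from $v$ to $\sigma_0v$ along the other edges of the face.
\end{proof}

Thus a function on flags is constant once it is preserved by the moves covered in Propositions \ref{Node} and \ref{Edge}.

\section{Admissible Integers}\label{Admissible}

The powers of $U=\sigma_2\sigma_3$ are given by
\begin{equation}\label{Unipotent}
U^kv=\bigl(a,\ b,\ c+2\mu mk+\mu(a+b)k^2,\ m+(a+b)k\bigr).
\end{equation}

\begin{proposition}\label{Adm}
Let $v=(a,b,c,m)$ be a flag and let $N$ be an integer. Suppose that for each prime $p\mid2\lambda\mu$ there is a $p$-adic unit $x$ with $N+a=(a+b)x^2$. If $3\nmid\lambda\mu$, suppose also that $3\mid N$. Then $N$ is admissible.
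\end{proposition}

\begin{proof}
Let $H$ be the normal closure of $U$ in the matrix group generated by the moves. For each $q$ we seek $h\in H$ such that $hv$ has second entry $N \bmod q$.

It suffices to treat prime powers. Indeed, let $q_1,\dots,q_r$ be coprime prime powers with solutions $h_1,\dots,h_r$. Write $h_i$ as a product of conjugates of powers of $U$. Multiply all the exponents by an integer that is $1\bmod q_i$ and $0$ modulo the other $q_j$. By \eqref{Unipotent}, the result is $h_i$ modulo $q_i$ and the identity modulo the other $q_j$. The product of these $r$ elements is a solution modulo $q_1\cdots q_r$.

So let $q$ be a power of $p$, and work modulo $q$. Attach to a flag the form
\[
Q(x,y)=(a+b)x^2+2\mu mxy+\mu(a+c)y^2,
\]
of discriminant $-4\lambda\mu a^2$. The elements $U$ and $V=\sigma_1U\sigma_1$ of $H$ fix $a$, and they change $Q$ to $Q(x+\mu y,y)$ and $Q(x,x+y)$. We may therefore replace $b$ by $Q(x,y)-a$ for any $(x,y)$ in the orbit of $(1,0)$ under these two substitutions. If $p\nmid x$, the orbit contains one of $\pm(x,y)$, reached through $(1,1)$ and $(\pm x,1)$. The sign is needed only when $p=\mu=3$. If $p\nmid\mu y$, the orbit contains $(x,y)$, reached through $(1,y)$.

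If $p\mid2\lambda\mu$, we are done, since $N\equiv Q(x,0)-a$. Suppose that $p\nmid2\lambda\mu$. When $p\nmid a$, the form $Q$ is nondegenerate modulo $p$. It then represents every unit modulo $p$, and hence modulo $q$ by Hensel's lemma. So we can keep $a$ and give $b$ any value with $p\nmid a+b$. As $H$ is normal, the same holds with $a$ and $b$ exchanged.

First arrange that $p\nmid b$. If $p\nmid a$, give $b$ the value $a$. If $p$ divides $a$ and $b$, then it divides $m$, and $V$ changes $b$ to $\mu c\not\equiv0 \bmod p$. Next give $a$ a value different from $0$, $-b$, and $-N$ modulo $p$. This is possible because $p\geq5$ or $p\mid N$. Finally give $b$ the value $N$.
\end{proof}

\begin{corollary}\label{AdmSquares}
Infinitely many squares are admissible in every octahedral or cubic packing, and in every square packing with a curvature divisible by $4$.
\end{corollary}

\begin{proof}
In the first two cases, take a flag with $a$ odd. The right side of \eqref{Descartes} is not divisible by $4$. Using $\sigma_1$ and then $\sigma_2$ if necessary, we may assume that $a+b$ and $m$ are odd. Then $(a+b)(a+c)\equiv3\bmod 4$, so $b$ and $c$ are even and one is divisible by $4$.

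In all three cases, a circle of curvature divisible by $4$ has an odd neighbor by Corollary \ref{Primitive}. So there is a flag with $a$ odd and $4\mid b$. Apply Proposition \ref{Adm} to any $N=n^2$ with $3\mid n$ and $n^2\equiv b\bmod 8$.
\end{proof}

\section{Octahedral Packing}\label{OctSection}

Here \eqref{Descartes} reads $ab+bc+ca=2m^2$, so exactly one of $a,b,c$ is odd. The moves $\sigma_0,\sigma_1,\sigma_3$ permute these numbers. The move $\sigma_2$ changes only $c$, and preserves it modulo $8$ when it is odd, by Lemma \ref{Local}(2). So all odd curvatures are congruent modulo $8$.

\begin{theorem}\label{Oct}
Suppose that an octahedral packing has a curvature congruent to $\pm1\bmod 8$. Then $\Theta$ is constant. If $\Theta=-1$, then no curvature has the form $n^2$ or $2n^2$, and the Local-Global Conjecture fails.
\end{theorem}

\begin{proof}
No sign change occurs in Proposition \ref{Node} or \ref{Edge}, so $\Theta$ is constant. A square curvature gives $\Theta=1$. Given a curvature $a=2n^2\neq0$, choose a flag with $b$ odd. Only $p=2$ contributes, and $\Theta=(2,b)_2=1$. The last claim follows from Corollary \ref{AdmSquares}.
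\end{proof}

\section{Cubic Packing}

Here \eqref{Descartes} reads $(a+b)(a+c)=2a^2+m^2$. The odd numbers among $a,b,c$ are congruent modulo $4$. For odd $a$ this holds because $4\nmid2a^2+m^2$, and for even $a$ it follows from Lemma \ref{Local}(1). Every move preserves their common residue. This is clear if $a$ or $b$ is odd. Otherwise $m$ is even and $4\mid a+b$, so $\sigma_0$ and $\sigma_2$ change $c$ by multiples of $4$. So all odd curvatures are congruent modulo $4$.

\begin{theorem}\label{Cube}
Suppose that a cubic packing has a curvature congruent to $1\bmod 4$. Then $\Theta$ is constant. If $\Theta=-1$, then no curvature has the form $n^2$ or $2n^2$, and the Local-Global Conjecture fails.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{Oct} applies once we know that $(2,b)_2=1$ when $a=2n^2$ and $b$ is odd. We have $a\equiv0,2\bmod 8$ and $b\equiv1\bmod 4$, while $a+b\equiv1,3\bmod 8$ by Lemma \ref{Sum}. Hence $b\equiv1\bmod 8$.
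\end{proof}

\section{Square Packing}

Here \eqref{Descartes} reads $(a+b)(a+c)=2(a^2+m^2)$. We use the type names of \cite{SSWWZ}. A packing has \emph{type $(1)$} if some flag has $a\equiv b\equiv c\equiv1\bmod 8$. Then $m$ is odd and $4\mid a+b-2m$, so the moves preserve these congruences, and every curvature is $1\bmod 8$.

A packing has \emph{full type} if some curvature is even. In a flag with $a$ even, exactly one of $b,c$ is odd. The moves preserve the parity of $b+c$, so $b+c$ is odd in every flag. If $a$ is odd, then $8\nmid2(a^2+m^2)$, and Lemma \ref{Sum} gives
\begin{equation}\label{SquareSums}
a+b\equiv1,2,4,5\bmod 8.
\end{equation}

Define the following sign, which is always $1$ in type $(1)$:
\[
\epsilon(v)=\begin{cases}
-1 & \text{if $ab$ is even and } a\equiv2,3\bmod 4,\\
-1 & \text{if $ab$ is odd and } a\equiv5,7\bmod 8,\\
\phantom{-}1 & \text{otherwise.}
\end{cases}
\]

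\begin{theorem}\label{Square}
In a square packing of type $(1)$ or full type, $\epsilon\Theta$ is constant. If $\epsilon\Theta=-1$, then no curvature is a square, and the Local-Global Conjecture fails.
\end{theorem}

\begin{proof}
In type $(1)$, no sign change occurs in Proposition \ref{Node} or \ref{Edge}. Consider full type. The moves $\sigma_2$ and $\sigma_3$ preserve both $\epsilon$ and $\Theta$. As $b+c$ is odd, $\sigma_1$ changes $\epsilon$ exactly when $a\equiv3,5\bmod 8$, which is when it changes $\Theta$. For $\sigma_0$ we use \eqref{SquareSums}. If $a+b$ is odd, then $\{a,b\}$ is $\{0,1\}$ or $\{2,3\}$ modulo $4$, and neither sign changes. If $a$ and $b$ are odd, their residues modulo $8$ are $\{1,1\}$, $\{1,3\}$, $\{5,5\}$, $\{5,7\}$, or $\{3,7\}$, and each sign changes only in the last case. Thus $\epsilon\Theta$ is constant.

If $a$ is a square, then $\epsilon=\Theta=1$. Infinitely many squares are admissible in type $(1)$, since Proposition \ref{Adm} applies to any $n^2\equiv b\bmod 16$ with $3\mid n$. In full type, take a flag with $a$ odd and $b$ even, and use $\sigma_2$ to make $m$ odd. Then $4\mid a+c$, so $a$ or $c$ is $1\bmod 4$. That circle has an even neighbor, whose curvature is divisible by $4$ by \eqref{SquareSums}. Now apply Corollary \ref{AdmSquares}.
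\end{proof}

\section{Triangular Packing}\label{TriSection}

Here \eqref{Descartes} reads $ab+bc+ca=3m^2$. A packing has \emph{type $(1)$} if some face has curvatures $1,1,1$ modulo $12$, and \emph{type $(3,11)$} if some face has curvatures $3,3,11$ modulo $12$. In either case $m$ is odd and $4\mid a+b-2m$, so $\sigma_2$ preserves $c$ modulo $12$. The other moves permute $a,b,c$. Hence all faces have the same residues, and all curvatures are odd. Set $\epsilon(v)=-1$ if $b\equiv11\bmod 12$, and $\epsilon(v)=1$ otherwise.

\begin{theorem}\label{Tri}
In a triangular packing of type $(1)$ or $(3,11)$, $\epsilon\Theta$ is constant. Let $u=1$ in the first type and $u=3$ in the second. If $\epsilon\Theta=-1$, then no curvature has the form $un^2$, and the Local-Global Conjecture fails.
\end{theorem}

\begin{proof}
In type $(1)$, no sign change occurs in Proposition \ref{Node} or \ref{Edge}, and a square curvature gives $\epsilon\Theta=1$. In type $(3,11)$, each of $\epsilon$ and $\Theta$ changes under $\sigma_1$ exactly when $a\equiv3\bmod 12$, and under $\sigma_0$ exactly when $a\not\equiv b\bmod 12$. Neither changes under $\sigma_2$ or $\sigma_3$, so $\epsilon\Theta$ is constant. Given $a=3n^2$, choose a flag with $b\equiv11\bmod 12$. Then $\Theta=(3,b)_3=-1$ and $\epsilon=-1$, so $\epsilon\Theta=1$.

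For admissibility, take a flag with $3\nmid a$ and $c\equiv u\bmod 12$. By \eqref{Unipotent}, $U^2$ adds an odd multiple of $12$ to $c$, so we may assume $c\equiv u\bmod 24$. After $\sigma_1$ we have $a+b\equiv2\bmod 12$, and $b\equiv u$ or $25u\bmod 48$. Proposition \ref{Adm} applies to every $N\equiv b\bmod 48$, and infinitely many of these have the form $un^2$.
\end{proof}

\section{Data}\label{Data}

\begin{proof}[Proof of Theorem \ref{Main}]
Each quadruple below solves \eqref{Descartes}, with $a$ odd and positive, $a+b>0$, and $\gcd(a,b)=1$. By Proposition \ref{Moves} and Corollary \ref{Primitive}, it is a flag of a primitive integral packing. In each row $\Theta=\res{b}{a}=-1$, and $\epsilon=1$ where it is defined. So Theorem \ref{Oct}, \ref{Cube}, \ref{Square}, or \ref{Tri} applies.
\end{proof}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Packing & Type in \cite{SSWWZ} & Flag $(a,b,c,m)$ & Missing curvatures \\ \hline
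Octahedral & $(0,1,2)$ & $(17,-6,10,2)$ & $n^2,\ 2n^2$ \\
Octahedral & $(2,4,7)$ & $(7,-4,10,1)$ & $n^2,\ 2n^2$ \\ \hline
Cubic & $(0,1,2)$ & $(5,-2,12,1)$ & $n^2,\ 2n^2$ \\ \hline
Square & $(1)$ & $(17,-7,41,1)$ & $n^2$ \\
Square & full & $(3,-1,6,0)$ & $n^2$ \\ \hline
Triangular & $(1)$ & $(13,-11,73,1)$ & $n^2$ \\
Triangular & $(3,11)$ & $(23,-9,15,1)$ & $3n^2$ \\ \hline
\end{tabular}
\end{center}

These seven congruence types are all those for which \cite{SSWWZ} finds an obstruction on the whole packing, and every packing of these types meets our congruence hypotheses. Moreover, our constant $\Theta$ or $\epsilon\Theta$ is the invariant $\chi_2$ of that article. The two definitions agree on any flag with $a$ odd and coprime to $b$, where $\Theta=\res{b}{|a|}=\res{a+b}{a}$. To find such a flag, start with $a$ odd and $\gcd(a,c,\mu)=1$. Then apply $\sigma_1U^k$, where $k$ is the product of the primes dividing $a$ but not $c$.

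We close with the case left as a conjecture in \cite{SSWWZ}.

\begin{theorem}
The Local-Global Conjecture fails for the hexagonal packing with flag $(5,33,-3,1)$.
\end{theorem}

\begin{proof}
Here $(a+b)(a+c)=3a^2+m^2$. If $a\equiv b\equiv c\equiv1\bmod 4$, then $m$ is odd and the moves preserve these congruences. So every curvature is $1\bmod 4$, and $\Theta$ is constant by Propositions \ref{Node} and \ref{Edge}. Its value is $\res{33}{5}=-1$, so no curvature is a square. By Proposition \ref{Adm}, every $N\equiv33\bmod 48$ is admissible, including $n^2$ for all $n\equiv9\bmod 48$.
\end{proof}

\end{document}
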